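\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\FC}{FC}

\title{Crystallographic Subgroups of Helly Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that every virtually abelian subgroup of a Helly group, or
  of any coarsely injective group, is contained in a cocompactly
  cubulated virtually abelian subgroup.  In particular, maximal and
  highest virtually abelian subgroups have hyperoctahedral point
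  groups.  This extends Hoda's theorem on virtually abelian Helly
  groups and a theorem of Azuelos and Hagen on hierarchically
  hyperbolic groups.  We deduce the least algebraic rank of a Helly
  group containing a given virtually abelian group.  We also attach a
  point group to every coarsely injective group and show that it is
  hyperoctahedral.  This determines which extensions of non-elementary
  hyperbolic groups by $\Z^n$ are coarsely injective.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A connected graph is \emph{Helly} if its balls have the Helly
property: whenever the balls of a family meet two at a time, they all
meet.  The geodesic metric spaces with this property are the
\emph{injective} spaces.  Groups acting properly and cocompactly on
Helly graphs are called \emph{Helly} \cite{CCGHO}, and groups acting
metrically properly and coboundedly on injective spaces are called
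\emph{coarsely injective}.  Hyperbolic groups and cocompactly
cubulated groups are Helly \cite{Lang,CCGHO}.  Helly groups and
hierarchically hyperbolic groups are coarsely injective
\cite{CCGHO,HHP}.

Let $B_n<\GL_n(\Z)$ be the group of signed permutation matrices.  A
group of linear automorphisms of an $n$-dimensional real vector space
is \emph{hyperoctahedral} if it lies in $B_n$ for some choice of basis.
Hagen showed that a crystallographic group is cocompactly cubulated
exactly when its point group is hyperoctahedral \cite{Hagen}.  Hoda
showed that the same condition is equivalent to being Helly and to
being coarsely injective, for all finitely generated virtually abelian
groups \cite[Theorem~7.1]{Hoda}.

Our main theorem drops the assumption that the ambient group is
virtually abelian.  A virtually $\Z^n$ subgroup of a group $G$ is
\emph{highest} if none of its finite index subgroups lies in a copy of
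$\Z^{n+1}$ in $G$.

\begin{mainthm}[Corollary~\ref{cor:maximal}]\label{main:A}
  Let $G$ be a Helly or coarsely injective group.  Every virtually
  abelian subgroup of $G$ is finitely generated and lies in a maximal
  virtually abelian subgroup.  If a virtually abelian subgroup is
  maximal, or is highest, then its point group is hyperoctahedral, and
  so it is cocompactly cubulated.
\end{mainthm}

When $G$ is virtually abelian this is Hoda's theorem.  For highest
subgroups, the conclusion was known when $G$ is cocompactly cubulated,
by Wise and Woodhouse \cite{WW} together with \cite{Hagen}.  Azuelos
and Hagen recently proved it for highest subgroups of hierarchically
hyperbolic groups \cite{AH}, generalizing a result of Petyt and Spriano
\cite{PS}.  Their theorem is applied to Coxeter groups in
\cite{AH,CCT}.  Theorem~\ref{main:A} goes further in two ways.  First,
it covers groups with no hierarchical structure, such as
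type-preserving uniform lattices in thick buildings of type
$\widetilde C_n$, $n\ge 2$ \cite{CCGHO,Haettel}.  Second, it covers
maximal subgroups, which need not be highest, as
$\Z^2\times\Z/3<\Z^2\times(\Z/2*\Z/3)$ shows.

Since it constrains every virtually abelian subgroup,
Theorem~\ref{main:A} leads to an exact embedding criterion.  The
\emph{algebraic rank} of a group is the supremum of the ranks of its
free abelian subgroups.

\begin{mainthm}[Theorem~\ref{thm:embed}]\label{main:B}
  Let $H$ be virtually $\Z^n$ with point group $P$, and let $m\ge n$.
  Then $H$ embeds in a Helly (or coarsely injective, or cocompactly
  cubulated) group of algebraic rank at most $m$ if and only if $P$
  permutes a set of at most $m$ lines that span $\R^n$.
\end{mainthm}

For instance, a coarsely injective group that contains the
$3$-$3$-$3$-Coxeter group contains $\Z^3$.  One that contains the
Coxeter group of type $\widetilde E_8$ contains $\Z^{120}$.  Neither
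rank can be increased.

Hoda's theorem also extends to a statement about the whole group.  The
\emph{FC-center} $\FC(G)$ is the normal subgroup of elements with
finitely many conjugates.  It has finite index when $G$ is virtually
abelian.

\begin{mainthm}[Theorem~\ref{thm:pointgroup}]\label{main:C}
  Let $G$ be a coarsely injective group.  Then $\FC(G)$ is virtually
  $\Z^n$ for some $n\ge 0$, and the image of the conjugation action
  $G\to\GL_n(\R)$ is hyperoctahedral.
\end{mainthm}

As an application we extend Hoda's characterization from finite
quotients to hyperbolic ones.

\begin{mainthm}[Corollary~\ref{cor:hyperbolic}]\label{main:D}
  Let $1\to\Z^n\to G\to Q\to 1$ be exact, where $Q$ is finite or
  non-elementary hyperbolic.  Then $G$ is coarsely injective if and
  only if the image of the monodromy $Q\to\GL_n(\R)$ is
  hyperoctahedral.
\end{mainthm}

This gives a torsion-free group, virtually $\Z^2\times F_4$, that is
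not coarsely injective although all of its maximal virtually abelian
subgroups are cocompactly cubulated (Example~\ref{ex:converse}).  So
Theorem~\ref{main:A} has no converse, even among finite extensions of
Helly groups.

The proofs rest on the following flat torus theorem.  We write
$\ell_\infty^m$ for $\R^m$ with the supremum norm.

\begin{mainthm}[Theorems~\ref{thm:flat} and \ref{thm:hull}]\label{main:E}
  Let $G$ act metrically properly and coboundedly on an injective
  space $X$.  Every virtually abelian subgroup of $G$ acts cocompactly
  on an isometrically embedded finite-dimensional normed space in $X$.
  It is contained in a virtually abelian subgroup for which this
  normed space is some $\ell_\infty^m$.
\end{mainthm}

Invariant normed flats for free abelian subgroups were found by
Descombes and Lang in proper cocompact spaces with an equivariant
consistent bicombing \cite{DL}.  For hierarchically hyperbolic groups,
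Azuelos and Hagen found uniform quasiflats, and they also used
centralizers to study highest subgroups \cite{AH}.  Here $X$ need not
be proper and no bicombing is used.  We show that the centralizer of
any finite set acts coboundedly on an injective subspace of $X$.  We
then apply this twice, passing from an abelian subgroup to its double
centralizer, which is abelian again.  The last step is Hoda's idea of
rescaling a coarsely injective norm to an injective one.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we
quote.  Section~\ref{sec:maps} proves an equivariant approximation
lemma for maps to injective spaces.  It is applied to centralizers in
Section~\ref{sec:centralizers} and to flats in
Section~\ref{sec:flats}.  Section~\ref{sec:subgroups} completes the
proofs of Theorems~\ref{main:A}, \ref{main:B} and \ref{main:E}.
Section~\ref{sec:point} proves Theorems~\ref{main:C} and \ref{main:D}.

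\section{Preliminaries}
\label{sec:prelim}

\subsection{Injective spaces}

Call a family of pairs $(x_i,r_i)\in X\times\R_{\ge 0}$ in a nonempty
metric space $X$ \emph{compatible} if $d(x_i,x_j)\le r_i+r_j$ for all
$i,j$.  The space is \emph{$C$-coarsely injective} if every compatible
family admits a point $x$ with $d(x,x_i)\le r_i+C$ for all $i$.  It is
injective exactly when this holds with $C=0$.  A \emph{rough isometry}
is a map that changes distances by a bounded additive error and has
coarsely dense image.  Coarse injectivity is preserved by rough
isometries, up to changing $C$.

All actions are by isometries.  An action is \emph{metrically proper}
if each set $\{g : d(gx,x)\le t\}$ is finite.  It is \emph{cobounded}
if the translates of some ball cover the space.  A metrically proper,
cobounded action on a coarsely injective space extends to such an
action on its injective hull \cite[Proposition~1.1 and
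Lemma~3.10]{HHP}.  So our definition of coarsely injective groups
agrees with that of \cite{Hoda}.  Such groups are finitely generated,
by the Milnor--Schwarz Lemma.

\begin{thm}[{Lang \cite[Proposition~1.2]{Lang}}]\label{thm:lang}
  A group acting with bounded orbits on an injective space has a fixed
  point.
\end{thm}

\begin{thm}[Nachbin \cite{Nachbin}]\label{thm:nachbin}
  An injective real normed space of finite dimension $m$ is linearly
  isometric to $\ell_\infty^m$.
\end{thm}

The group of linear isometries of $\ell_\infty^m$ is $B_m$.

\subsection{Virtually abelian groups}
\label{ssec:va}

Let $H$ be finitely generated and virtually abelian.  A \emph{lattice}
of $H$ is a normal free abelian subgroup $A$ of finite index.  Put
$V_H=A\otimes\R$.  Any two lattices are commensurable, so $V_H$ does
not depend on $A$.  An inclusion $H\le H'$ of such groups induces an
inclusion $V_H\subseteq V_{H'}$, with equality exactly when the index
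is finite.  If an element of an ambient group commensurates $H$, then
it acts linearly on $V_H$ by conjugation.  The image $P$ of $H$ in
$\GL(V_H)$ is the \emph{point group}.

Since $H^2(H/A,A\otimes\Q)=0$, the inclusion $A\to A\otimes\Q$ extends
to a homomorphism
\begin{equation}\label{eq:affine}
  H\longrightarrow (A\otimes\Q)\rtimes P
\end{equation}
whose linear part is the conjugation action; compare
\cite[Section~3]{Hoda}.  This gives a proper and cocompact affine
action of $H$ on $V_H$.  Let $A'$ be any free abelian subgroup of
finite index in $H$.  Each $a\in A'$ centralizes $A\cap A'$ and has a
power in $A$, so it acts as the translation by
$a\in A'\otimes\R=V_H$.

\begin{thm}[{Hagen \cite{Hagen}; see \cite[Theorem~7.1]{Hoda}}]
  \label{thm:hagen}
  A finitely generated virtually abelian group with hyperoctahedral
  point group is cocompactly cubulated.
\end{thm}

\section{Equivariant maps to injective spaces}
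\label{sec:maps}

This section contains the one tool from which the injective subspaces
and the flats are both obtained.  It combines the usual point-by-point
extension argument for injective spaces with Theorem~\ref{thm:lang}.

Let a group $H$ act on metric spaces $M$ and $X$.  Then $H$ acts on
maps $\phi\colon M\to X$ by $(h\cdot\phi)(p)=h\phi(h^{-1}p)$, and the
fixed points are the equivariant maps.  Consider a nonempty family of
pairs $(\phi_i,r_i)$, where $\phi_i\colon M\to X$ and $r_i\ge 0$.  We
call it \emph{admissible} if
\[ d\bigl(\phi_i(p),\phi_j(q)\bigr)\le d(p,q)+r_i+r_j \]
for all $p,q\in M$ and all $i,j$, including $i=j$.  We call it
\emph{invariant} if it contains $(h\cdot\phi_i,r_i)$ for all $h$ and
$i$.

\begin{lem}\label{lem:key}
  Let $X$ be injective and let $\{(\phi_i,r_i)\}$ be admissible and
  invariant.  Then there is an equivariant $1$-Lipschitz map
  $\phi\colon M\to X$ such that $d(\phi(p),\phi_i(p))\le r_i$ for all
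  $p$ and $i$.
\end{lem}
\begin{proof}
  Let $\Psi$ be the set of all $1$-Lipschitz maps $\psi\colon M\to X$,
  equivariant or not, with $d(\psi(p),\phi_i(p))\le r_i$ for all $p$
  and $i$.

  We first show that $\Psi$ is nonempty, using only admissibility.
  Well-order $M$.  We choose the points $\psi(p)$ in turn so that
  \begin{align*}
    d\bigl(\psi(p),\phi_i(q)\bigr)&\le d(p,q)+r_i
      &&\text{for all $i$ and all $q\in M$,}\\
    d\bigl(\psi(p),\psi(p')\bigr)&\le d(p,p')
      &&\text{for all $p'<p$.}
  \end{align*}
  At stage $p$ this asks for a point in the intersection of a family
  of balls.  Two balls of the first kind are compatible by
  admissibility.  Any other two are compatible by the inequalities
  from the earlier stages and the triangle inequality in $M$.  So
  $\psi(p)$ exists, and the resulting map lies in $\Psi$.

  Give $\Psi$ the supremum metric.  It has diameter at most $2r_i$ for
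  each $i$.  Let $\{(\psi_k,s_k)\}$ be a compatible family in $\Psi$.
  Since the $\psi_k$ are $1$-Lipschitz,
  \begin{align*}
    d\bigl(\psi_k(p),\psi_l(q)\bigr)&\le d(p,q)+s_k+s_l,\\
    d\bigl(\psi_k(p),\phi_i(q)\bigr)&\le d(p,q)+r_i.
  \end{align*}
  So the union of the families $\{(\phi_i,r_i)\}$ and
  $\{(\psi_k,s_k)\}$ is admissible.  The previous paragraph, applied
  to this union, gives an element of $\Psi$ within $s_k$ of each
  $\psi_k$.  Thus $\Psi$ is a bounded injective space.  By invariance,
  $H$ acts on it by isometries, and Theorem~\ref{thm:lang} provides a
  fixed point.
\end{proof}

\section{Centralizers}
\label{sec:centralizers}

From here to the end of the paper, unless stated otherwise, $G$ is a
group acting metrically properly and coboundedly on an injective space
$X$.  Fix $x_0\in X$ and $R>0$ such that every point is within $R$ of
$Gx_0$.  Let $N(t)$ be the number of $g\in G$ with $d(gx_0,x_0)\le t$.
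If $d(y,kx_0)\le R$ then conjugating by $k$ shows that
\begin{equation}\label{eq:uniform}
  \bigl|\{g\in G : d(gy,y)\le t\}\bigr|\le N(t+2R),
\end{equation}
so this bound holds for every $y\in X$.

For $S\subseteq G$, let $C(S)$ be the centralizer of $S$ in $G$.  For
$r>0$, put
\[ X(S,r)=\{x\in X : d(x,sx)\le r\text{ for all }s\in S\}. \]
This set is $C(S)$-invariant.  If $S$ is finite then it is nonempty
for large $r$.

\begin{thm}\label{thm:centralizer}
  Let $S\subseteq G$ be finite and suppose that $X(S,r)$ is nonempty.
  Then $X(S,r)$ is injective in the metric induced from $X$, and
  $C(S)$ acts coboundedly on it.  In particular, $C(S)$ is coarsely
  injective and finitely generated.
\end{thm}

For a single isometry, the injectivity of $X(S,r)$ is a theorem of Sine
\cite{Sine}.  The coboundedness argument is the standard one for
centralizers in nonpositive curvature; compare \cite{AB}.

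\begin{proof}
  Let $M$ be the group $\langle S\rangle$ with $r$ times its
  left-invariant word metric.  A point $x$ lies in $X(S,r)$ exactly
  when its orbit map $M\to X$ is $1$-Lipschitz.  Let $\{(x_i,r_i)\}$
  be a nonempty compatible family in $X(S,r)$, and let $\phi_i$ be the
  orbit map of $x_i$.  The $\phi_i$ are equivariant and
  \[ d(px_i,qx_j)\le d(px_i,qx_i)+d(x_i,x_j)\le d(p,q)+r_i+r_j. \]
  So Lemma~\ref{lem:key} gives an equivariant $1$-Lipschitz map $\phi$
  within $r_i$ of each $\phi_i$.  The point $\phi(1)$ lies in $X(S,r)$
  and is within $r_i$ of each $x_i$.  Hence $X(S,r)$ is injective.

  Now let $x\in X(S,r)$ and choose $g\in G$ with $d(x,gx_0)\le R$.
  For $s\in S$, the element $g^{-1}sg$ moves $x_0$ by at most $r+2R$.
  So, as $x$ varies, the tuple $(g^{-1}sg)_{s\in S}$ takes finitely
  many values.  Let $g_1,\dots,g_k$ realize these values.  If $g$ and
  $g_l$ give the same tuple then $gg_l^{-1}\in C(S)$.  Hence $X(S,r)$
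  lies in the $R$-neighborhood of $C(S)\{g_1x_0,\dots,g_kx_0\}$, and
  the action is cobounded.
\end{proof}

\section{Translation norms and flats}
\label{sec:flats}

We now construct invariant flats and deduce a chain condition.  The
\emph{translation length} of $g\in G$ is
\[ \tau(g)=\lim_{k\to\infty}\frac{d(x,g^kx)}{k}. \]
It does not depend on $x$, is at most $d(x,gx)$, and is invariant under
conjugation.  We have $\tau(g^k)=|k|\tau(g)$, and
$\tau(gh)\le\tau(g)+\tau(h)$ when $g$ and $h$ commute.  So for a
finitely generated virtually abelian $H\le G$, the function $\tau$
extends from a lattice to a seminorm on $V_H$.  This seminorm is
preserved by every element of $G$ that commensurates $H$.  It is also
compatible with the inclusions $V_H\subseteq V_{H'}$.

\begin{lem}\label{lem:norm}
  Let $A\le G$ be isomorphic to $\Z^n$.  There is a constant $E$ such
  that $d(x_0,ax_0)\le\tau(a)+E$ for all $a\in A$.  Moreover, $\tau$
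  is a norm on $V_A$.
\end{lem}
\begin{proof}
  Write $A$ additively, fix a Euclidean norm $|\cdot|$ on $V_A$, and
  put $\ell(a)=d(x_0,ax_0)$.  Both $\ell$ and $\tau$ are symmetric and
  subadditive, so both are $L$-Lipschitz on $A$ for some $L$.

  We claim that $\ell(a)-\tau(a)=o(|a|)$.  Given $\eta>0$, take
  finitely many nonzero elements of $A$ whose directions are
  $\eta$-dense in the unit sphere.  For each $a\in A$, one of these
  elements $b$ satisfies $|a-kb|\le\eta|a|+|b|$ with
  $k=\lfloor |a|/|b|\rfloor$.  Then
  \[ \ell(a)-\tau(a)\le\ell(kb)-\tau(kb)+2L\bigl(\eta|a|+|b|\bigr). \]
  For each of the finitely many $b$ we have $\ell(kb)-\tau(kb)=o(k)$.
  Since $\eta$ is arbitrary, the claim follows.

  Let $0<\epsilon\le 1$.  By the claim there is $E_\epsilon\ge 0$ with
  $\ell(a)\le\tau(a)+\epsilon|a|+E_\epsilon$ on $A$.  Let $M$ be $A$
  with the metric given by the norm $\tau+\epsilon|\cdot|$.  Apply
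  Lemma~\ref{lem:key} to the single pair formed by the orbit map of
  $x_0$ and the number $E_\epsilon/2$.  We obtain a point $x_\epsilon$
  with
  \begin{equation}\label{eq:eps}
    d(x_\epsilon,ax_\epsilon)\le\tau(a)+\epsilon|a|
    \qquad\text{for all }a\in A.
  \end{equation}
  Let $S$ be a basis of $A$, and choose $r>0$ with $\tau(s)+|s|\le r$
  for all $s\in S$.  Every $x_\epsilon$ lies in $X(S,r)$, and
  \eqref{eq:eps} remains true when $x_\epsilon$ is translated by an
  element of $C(S)=C(A)$.  By Theorem~\ref{thm:centralizer} we may
  therefore assume that $d(x_\epsilon,x_0)\le D$, with $D$ independent
  of $\epsilon$.  Then $\ell(a)\le\tau(a)+\epsilon|a|+2D$.  Letting
  $\epsilon\to 0$ gives the first assertion.

  By metric properness, $\{a\in A : \tau(a)\le t\}$ is now finite for
  every $t$.  If $\tau$ vanished on a line in $V_A$ then it would be
  bounded on the infinitely many elements of $A$ near that line.  So
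  $\tau$ is a norm.
\end{proof}

\begin{thm}\label{thm:flat}
  Let $H\le G$ be finitely generated and virtually abelian.  Then
  there is an $H$-equivariant isometric embedding
  $\phi\colon(V_H,\tau)\to X$.
\end{thm}
\begin{proof}
  The affine action of $H$ on $V=V_H$ is by isometries of $\tau$.  Let
  $A$ be a lattice of $H$ and let $\Omega\subseteq V$ be a bounded set
  of representatives for $V/A$.  Define $\phi_0(a+w)=ax_0$ for
  $a\in A$ and $w\in\Omega$.  By Lemma~\ref{lem:norm}, there is
  $E'\ge 0$ with
  \[ d\bigl(\phi_0(v),\phi_0(v')\bigr)\le\tau(v-v')+E'
     \qquad\text{for all }v,v'\in V. \]
  The map $\phi_0$ is $A$-equivariant, so it has finitely many
  translates $h\cdot\phi_0$.  Each translate is $A$-equivariant,
  because $A$ is normal, and is bounded on $\Omega$.  So all of them
  lie within some distance $D$ of $\phi_0$.  The family
  $\{(h\cdot\phi_0,D+E'/2)\}_{h\in H}$ is then admissible and
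  invariant.  Lemma~\ref{lem:key} gives an equivariant $1$-Lipschitz
  map $\phi\colon V\to X$.

  For $v\in V$, $a\in A$ and $t\in[0,1]$,
  \[ \tau(a)\le d\bigl(\phi(v),\phi(v+a)\bigr)
     \le d\bigl(\phi(v),\phi(v+ta)\bigr)+(1-t)\tau(a). \]
  Hence $d(\phi(v),\phi(v+ta))=\tau(ta)$.  The vectors $ta$ are dense
  in $V$, so $\phi$ is an isometric embedding.
\end{proof}

The next corollary is proved for hierarchically hyperbolic groups in
\cite{AH}.

\begin{cor}\label{cor:acc}
  The group $G$ has finite algebraic rank.  Its virtually abelian
  subgroups are finitely generated and satisfy the ascending chain
  condition.
\end{cor}
\begin{proof}
  Suppose that $G$ contains $\Z^n$.  Then $X$ contains an
  $n$-dimensional normed space.  In a ball of radius $4R$ in this
  space, take a maximal set of points at pairwise distances greater
  than $2R$.  The balls of radius $2R$ about these points cover the
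  larger ball, so there are at least $2^n$ points, by volume.
  Approximating the points and the center by elements of $Gx_0$ gives
  $2^n\le N(6R)$.

  Let $H_1\le H_2\le\cdots$ be finitely generated virtually abelian
  subgroups.  Their ranks are bounded, so we may assume that they are
  all equal.  Let $A$ be a lattice of $H_1$, and let $\rho$ be such
  that every point of $(V_A,\tau)$ is within $\rho$ of $A$.  Each
  $H_j$ acts on $V_{H_j}=V_A$, with $A$ acting by its own
  translations.  So every right coset of $A$ in $H_j$ contains an
  element that moves the origin by at most $\rho$.  By
  Theorem~\ref{thm:flat} and \eqref{eq:uniform},
  $[H_j:A]\le N(\rho+2R)$.  The chain therefore stabilizes.

  A virtually abelian subgroup that is not finitely generated would
  contain a strictly increasing infinite chain of finitely generated
  subgroups.  So there is no such subgroup, and the chain condition
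  holds in general.
\end{proof}

\section{Virtually abelian subgroups of Helly groups}
\label{sec:subgroups}

We begin with the subgroups that arise as centralizers.  The general
case will be reduced to this one.

\begin{prop}\label{prop:sup}
  Let $K\le G$ be finitely generated and suppose that $Z=C(K)$ is
  virtually abelian.  Then $(V_Z,\tau)$ is linearly isometric to
  $\ell_\infty^m$, where $m=\dim V_Z$.
\end{prop}
\begin{proof}
  Let $S$ be a finite generating set of $K$ and take $r$ large.  By
  Theorem~\ref{thm:centralizer}, $Z$ acts coboundedly on the injective
  subspace $X(S,r)$.  By Theorem~\ref{thm:flat}, it also acts
  coboundedly on an isometric copy of $(V_Z,\tau)$ in $X$.  These two
  subspaces are therefore at finite Hausdorff distance, and so
  $(V_Z,\tau)$ is $C$-coarsely injective for some $C$.

  Let $\{(v_i,r_i)\}$ be a nonempty compatible family in $V_Z$.
  Applying coarse injectivity to $\{(kv_i,kr_i)\}$ and dividing by $k$
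  gives $w_k$ with $\tau(w_k-v_i)\le r_i+C/k$ for all $i$.  The
  sequence $(w_k)$ is bounded, and any limit point is within $r_i$ of
  each $v_i$.  So $(V_Z,\tau)$ is injective and
  Theorem~\ref{thm:nachbin} applies.
\end{proof}

\begin{thm}\label{thm:hull}
  Let $H\le G$ be virtually abelian with lattice $A$, and put
  \[ \widehat H=H\cdot C\bigl(C(A)\bigr). \]
  Then $\widehat H$ is a virtually abelian subgroup containing $H$,
  and $(V_{\widehat H},\tau)$ is linearly isometric to some
  $\ell_\infty^m$.  Consequently, $\widehat H$ acts cocompactly on an
  isometric copy of $\ell_\infty^m$ in $X$, has hyperoctahedral point
  group and is cocompactly cubulated.
\end{thm}
\begin{proof}
  Put $K=C(A)$ and $Z=C(K)$.  Since $A$ is abelian we have $A\le K$,
  and so $Z\le C(A)=K$.  Thus $Z$ is the center of $K$.  It is abelian
  and contains $A$.  The group $H$ normalizes $A$, hence $K$, hence
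  $Z$.  So $\widehat H=HZ$ is a subgroup, and
  $[\widehat H:Z]\le[H:A]<\infty$.

  By Theorem~\ref{thm:centralizer}, $K$ is finitely generated.
  Proposition~\ref{prop:sup} now shows that $V_{\widehat H}=V_Z$ is
  linearly isometric to $\ell_\infty^m$.  The point group preserves
  $\tau$, so it is hyperoctahedral.  The other assertions follow from
  Theorems~\ref{thm:flat} and \ref{thm:hagen}.
\end{proof}

\begin{cor}\label{cor:maximal}
  Every virtually abelian subgroup of $G$ is finitely generated and
  lies in a maximal one.  If a virtually abelian subgroup $H$ is
  maximal or highest, then $(V_H,\tau)$ is linearly isometric to some
  $\ell_\infty^n$.  In that case $H$ has hyperoctahedral point group
  and is cocompactly cubulated.
\end{cor}
\begin{proof}
  The first sentence follows from Corollary~\ref{cor:acc}.  If $H$ is
  maximal then $H=\widehat H$.  Suppose that $H$ is highest and
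  virtually $\Z^n$.  A lattice of $\widehat H$ meets $H$ in a subgroup
  of finite index in $H$.  If this lattice had rank greater than $n$,
  then that subgroup would lie in a copy of $\Z^{n+1}$.  So in both
  cases $V_H=V_{\widehat H}$, and we conclude by
  Theorems~\ref{thm:hull} and \ref{thm:hagen}.
\end{proof}

\begin{cor}\label{cor:comm}
  For every virtually abelian $H\le G$, the unit ball of $(V_H,\tau)$
  is a polytope, and the commensurator of $H$ in $G$ acts on $V_H$
  through a finite group.
\end{cor}
\begin{proof}
  The unit ball is a linear section of the cube that is the unit ball
  of $V_{\widehat H}$.  The commensurator permutes its finitely many
  vertices, which span $V_H$.
\end{proof}

In particular, a Leary--Minasyan group \cite{LM} defined by a matrix of
infinite order embeds in no coarsely injective group.  The analogous
statement for biautomatic groups is due to Valiunas \cite{Valiunas},
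and commensurators in hierarchically hyperbolic groups are treated in
\cite{AH}.

We can now characterize the virtually abelian subgroups of Helly groups
of a given algebraic rank.  The new implication is
$(2)\Rightarrow(3)$.  The construction in $(3)\Rightarrow(4)$ is of a
standard kind; compare \cite{Hagen}.

\begin{thm}\label{thm:embed}
  Let $H$ be virtually $\Z^n$ with point group $P$, and let $m\ge n$.
  These statements are equivalent.
  \begin{enumerate}
  \item $H$ embeds in a Helly group of algebraic rank at most $m$.
  \item $H$ embeds in a coarsely injective group of algebraic rank at
    most $m$.
  \item $P$ permutes a set of at most $m$ lines that span $V_H$.
  \item $H$ embeds in $(\Z^m\rtimes B_m)\times F$ for some finite
    group $F$.
  \item $H$ embeds in a cocompactly cubulated group of algebraic rank
    at most $m$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The group in (4) acts properly and cocompactly on the cubical tiling
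  of $\R^m$, so $(4)\Rightarrow(5)$.  Cocompactly cubulated groups are
  Helly and Helly groups are coarsely injective, so
  $(5)\Rightarrow(1)\Rightarrow(2)$.

  Assume (2), and form $\widehat H$ in the ambient group.  By
  Theorem~\ref{thm:hull}, $H$ permutes $\dim V_{\widehat H}\le m$
  lines that span $V_{\widehat H}$.  The subspace $V_H$ is
  $H$-invariant and $H$ acts through a finite group, so there is an
  $H$-equivariant projection $V_{\widehat H}\to V_H$.  The nonzero
  images of the lines under this projection satisfy (3).

  Assume (3).  Choose a $P$-invariant inner product on $V_H$ and unit
  vectors $u_1,\dots,u_k$ on the given lines, where $k\le m$.  The
  group $P$ permutes the $u_i$ up to sign, which defines a
  homomorphism $\sigma\colon P\to B_k\le B_m$.  The map
  \[ v\longmapsto\bigl(\langle v,u_1\rangle,\dots,
     \langle v,u_k\rangle,0,\dots,0\bigr) \]
  is an injective $\sigma$-equivariant linear map $V_H\to\R^m$.  Let
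  $A$ be a lattice of $H$.  In a basis of $A$, equivariance is a system
  of rational linear equations, and injectivity is an open condition.
  So there is an injective equivariant map $A\otimes\Q\to\Q^m$.
  Composing with \eqref{eq:affine} gives a homomorphism
  $H\to\Q^m\rtimes B_m$ that is injective on $A$.  Its image is
  finitely generated, so it lies in
  $\frac1q\Z^m\rtimes B_m\cong\Z^m\rtimes B_m$ for some integer $q$.
  Together with the quotient map to $F=H/A$, this gives the embedding
  in (4).
\end{proof}

\begin{cor}
  The least algebraic rank of a Helly or coarsely injective group
  containing the affine Coxeter group of type $\widetilde A_2$,
  $\widetilde G_2$, $\widetilde F_4$, $\widetilde E_6$,
  $\widetilde E_7$ or $\widetilde E_8$ is $3$, $3$, $12$, $27$, $28$
  or $120$, respectively.
\end{cor}
\begin{proof}
  The point group is the finite Weyl group.  It acts irreducibly, so
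  we need the least number of lines in an orbit.  The stabilizers of
  nonzero vectors are the proper parabolic subgroups.  In types $G_2$,
  $F_4$, $E_7$ and $E_8$, the Weyl group contains $-1$ and the
  smallest orbits of nonzero vectors have sizes $6$, $24$, $56$ and
  $240$.  In type $A_2$ the orbits have size $3$ or $6$.  In type
  $E_6$ they have size $27$ or at least $72$.  An orbit of odd size
  contains no two opposite vectors, so it spans as many lines as it
  has elements.
\end{proof}

\section{Point groups and extensions}
\label{sec:point}

In this last section we turn from subgroups to the group $G$ itself.

\begin{thm}\label{thm:pointgroup}
  The FC-center $Z=\FC(G)$ is finitely generated and virtually
  abelian, and $G$ acts on $V_Z$ by conjugation through a
  hyperoctahedral group.  Every abelian normal subgroup of $G$ has a
  finite index subgroup contained in $Z$.
\end{thm}
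\begin{proof}
  The FC-center is the directed union of the groups $C(G_0)$, where
  $G_0$ ranges over the finite index subgroups of $G$.  Each $C(G_0)$
  is virtually abelian, because $C(G_0)\cap G_0$ is the center of
  $G_0$.  By Corollary~\ref{cor:acc}, $Z=C(G_0)$ for a single $G_0$,
  and $Z$ is finitely generated.  The group $G_0$ is finitely
  generated, so Proposition~\ref{prop:sup} identifies $(V_Z,\tau)$
  with some $\ell_\infty^n$.  Conjugation by $G$ preserves $\tau$, so
  its image is hyperoctahedral.

  An abelian normal subgroup is finitely generated, so it has a
  characteristic lattice $A$, which is normal in $G$.  By
  Corollary~\ref{cor:comm}, $G$ acts on $A$ through a finite group.
  Hence $A\le Z$.
\end{proof}

We call the image of $G$ in $\GL(V_Z)$ the \emph{point group} of $G$.
For virtually abelian groups it is the usual point group.

In the remaining statements $G$ is not assumed to be coarsely
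injective.  An extension of $Q$ by $\Z^n$ determines a monodromy action
of $Q$ on $\R^n$ and a class in $H^2(Q,\R^n)$.  The class is
\emph{bounded} if it is represented by a bounded cocycle.  The
construction in part (2) below adapts the use of quasimorphisms for
central extensions in \cite{HRSS}.

\begin{thm}\label{thm:extension}
  Let $1\to\Z^n\to G\to Q\to 1$ be exact.
  \begin{enumerate}
  \item If $G$ is coarsely injective and $\FC(Q)$ is finite, then the
    image of the monodromy is hyperoctahedral.
  \item If the image of the monodromy is hyperoctahedral, the class of
    the extension is bounded and $Q$ is coarsely injective, then $G$
    is coarsely injective.
  \end{enumerate}
\end{thm}
\begin{proof}
  Write $A=\Z^n$, and let $g\mapsto\bar g$ be the map $G\to Q$.

  (1) By Corollary~\ref{cor:comm} the monodromy has finite image, so
  $A\le\FC(G)$.  The image of $\FC(G)$ in $Q$ lies in $\FC(Q)$, so $A$
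  has finite index in $\FC(G)$.  Thus the image of the monodromy is
  the point group of $G$, and Theorem~\ref{thm:pointgroup} applies.

  (2) Identify $A\otimes\R$ with $\ell_\infty^n$ so that $Q$ acts by
  signed permutations.  Take a set-theoretic section $s\colon Q\to G$,
  with cocycle $\omega(x,y)=s(x)s(y)s(xy)^{-1}\in A$.  By hypothesis,
  \[ \omega(x,y)=\beta(x,y)+c(x)+x\cdot c(y)-c(xy) \]
  for some $c\colon Q\to\ell_\infty^n$ and some $\beta$ of norm at
  most $D$.  Define $q\colon G\to\ell_\infty^n$ by $q(as(x))=a+c(x)$.
  Then
  \[ q(ag)=a+q(g)\qquad\text{and}\qquad
     q(gh)-q(g)-\bar g\cdot q(h)=\beta(\bar g,\bar h) \]
  for $a\in A$ and $g,h\in G$.  It follows that the left-invariant
  pseudometric
  \[ d'(g,h)=\sup_{k\in G}|q(kg)-q(kh)|_\infty \]
  differs from $|q(g)-q(h)|_\infty$ by at most $2D$.

  Let $Q$ act metrically properly and coboundedly on an injective
  space $Y$ with basepoint $y_0$.  For distinct $g,h\in G$, put
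  \[ d(g,h)=1+\max\bigl\{d'(g,h),\,d_Y(\bar gy_0,\bar hy_0)\bigr\}. \]
  This defines a left-invariant metric on $G$.  Give
  $\ell_\infty^n\times Y$ the maximum metric, which is injective.  The
  map $g\mapsto(q(g),\bar gy_0)$ to this product changes distances by
  at most $2D+1$.  Since $q(ag)=a+q(g)$, it has coarsely dense image
  and bounded sets have finite preimages.  So $(G,d)$ is a coarsely
  injective space on which $G$ acts metrically properly and
  transitively.
\end{proof}

We make no claim that boundedness is necessary in
Theorem~\ref{thm:extension}(2).  It holds for split extensions, and it
is automatic in the following case.

\begin{cor}\label{cor:hyperbolic}
  Let $1\to\Z^n\to G\to Q\to 1$ be exact, where $Q$ is finite or
  non-elementary hyperbolic.  Then $G$ is coarsely injective if and
  only if the image of the monodromy is hyperoctahedral.
\end{cor}
\begin{proof}
  The group $Q$ has finite FC-center and is coarsely injective
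  \cite{Lang}.  If the image of the monodromy is hyperoctahedral, then
  $Q$ acts isometrically on $\ell_\infty^n$.  By Mineyev's theorem
  \cite{Mineyev}, every class of degree at least two of a hyperbolic
  group with coefficients in an isometric Banach module is bounded.
  So both parts of Theorem~\ref{thm:extension} apply.
\end{proof}

\begin{ex}\label{ex:converse}
  Let $G=\Z^2\rtimes F_2$, where both free generators act by the same
  automorphism of order $3$.  This group is torsion-free and contains
  the Helly group $\Z^2\times F_4$ with index $3$.  Since $B_2$ has
  order $8$, Corollary~\ref{cor:hyperbolic} shows that $G$ is not
  coarsely injective.  On the other hand, every maximal virtually
  abelian subgroup has the form $\Z^2\rtimes\langle w\rangle$ with
  $1\ne w\in F_2$.  Its point group is trivial or is generated by a
  rotation of $\R^3$ of order $3$, which is conjugate to a cyclic
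  permutation of the coordinates.  So every maximal virtually abelian
  subgroup of $G$ is cocompactly cubulated.
\end{ex}

\end{document}
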